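# An insulating wall between the normal and staggered phases of dipolar bosons in a square lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the square-lattice extended Bose-Hubbard model in the regime where the single-particle hopping $t$ and the correlated hopping $T<0$ interfere destructively. For $V>U/4$ and sufficiently small $|T|$ we prove the following statements about the ground state in the thermodynamic limit. The density-wave lobes $(n,0)$ and $(n+1,0)$ share a first-order boundary inside a window of $t/|T|$, given in closed form, and separate outside it. In single-site Gutzwiller theory this window is at most a point. Inside the window there is no condensate at any density between the two lobes. The insulating phases join into an unbroken wall that extends from $t=0$ to $t\simeq 2UV/|T|$. For $n>UV/T^2$, zero-point motion creates a quarter-filled crystal, although the Hamiltonian couples only nearest neighbours.

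## I. Introduction

Ultracold atoms in optical lattices realize Hubbard models with widely tunable couplings [1]. For dipolar atoms, the Bose-Hubbard model acquires a repulsion $V$ between neighbouring sites and an occupation-dependent tunneling of strength $T$ [2,3].

A negative $T$ competes with the ordinary hopping $t$. In mean-field theory the two cancel at $t=|T|(2\rho-1)$, where $\rho$ is the density, and for smaller $t$ the condensate alternates in sign [4,5]. Suthar *et al.* [6] treated the square lattice with Gutzwiller methods. They found a chain of charge-density-wave (CDW) lobes along the cancellation line, with a normal supersolid on one side and a staggered supersolid on the other. Suthar and Ng [7] confirmed the intervening insulator at selected parameters by finite-temperature quantum Monte Carlo, which has a sign problem in this regime. Simulations have also found phase separation near the checkerboard solid, both without [8] and with [9] correlated hopping.

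These numerical studies leave open what happens between two lobes, where the classical ground state is extensively degenerate. The lobes may form a barrier, or a condensate may pass between them. It is also unknown how far the chain continues.

In this work we address these questions for the full quantum model at small $|T|$. We find the sharp condition for two lobes to touch, prove that the barrier persists up to fillings of order $UV/T^2$, and identify a new insulator within it. We do not prove that the phases outside the barrier are condensed.

The method combines local unitary perturbation theory [10,11] with quantum Pirogov-Sinai theory [12,13]. The block decomposition and the Schwarz-lemma estimates follow Kennedy and Tasaki [14] and Yarotsky [15]. We need a version that is uniform in the filling, admits several competing phases, and tolerates a hopping term as large as the energy that selects them. We prove such a version here.

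Section II introduces the model and the two tools. Section III treats a fixed pair of lobes, Sec. IV follows the whole interference line, and Sec. V concludes. The tools are proved in the Appendices.

## II. Model and methods

### A. Extended Bose-Hubbard model

On an $L\times L$ torus with even $L$, let $\beta=\langle ij\rangle$ denote a bond and set $N_\beta=\hat n_i+\hat n_j$. The Hamiltonian is

$$
H=-\sum_\beta[t+T(N_\beta-1)](b_i^\dagger b_j+{\rm H.c.})+\frac U2\sum_i\hat n_i(\hat n_i-1)+V\sum_\beta\hat n_i\hat n_j-\mu\hat N. \tag{1}
$$

This is the nearest-neighbour model of Ref. [6], with pair tunneling omitted as it is there.

### B. Parameters

We fix $V>U/4$ and measure energies in units of $U$. For an integer $n\ge1$, define

$$
\tau=-T>0,\quad w=4V-U,\quad y=\frac t\tau-n,\quad \delta=\mu-nU,\quad J=\frac{\tau^2}{n}+\tau^4 .
$$

The occupations may be unrestricted, or cut off at any $n_{\max}\ge n+2$. Unless stated otherwise, constants depend only on $V/U$ and on a bound for $|y|$, and not on $n$, $n_{\max}$ or $L$.

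Up to a constant, $H=D+\Phi-\delta\hat N$, where $D=\sum_\beta D_\beta$, $\Phi=\sum_\beta\phi_\beta$, and

$$
D_\beta=\frac U8(N_\beta-n)(N_\beta-n-1)+\frac w4\hat n_i\hat n_j,\qquad
\phi_\beta=\tau(N_\beta-n-1-y)(b_i^\dagger b_j+{\rm H.c.}). \tag{2}
$$

Each $D_\beta$ is either zero or at least $\min(U,w)/4$. In the kernel of $D$, one sublattice is empty and each site of the other holds $n$ or $n+1$ bosons. We label these occupations $-$ and $+$. The four neighbours of an empty site form its *plaquette*, and $m$ denotes the number of $+$ labels in it.

The hopping is small relative to $D$, uniformly in $n$:

$$
\big\|(1+D_\beta)^{-1/2}\phi_\beta(1+D_\beta)^{-1/2}\big\|\le C\tau. \tag{3}
$$

Indeed, $\phi_\beta$ is tridiagonal at fixed $N_\beta$. Its element between $(p,q)$ and $(p-1,q+1)$ is $\tau(N_\beta-n-1-y)\sqrt{p(q+1)}$. The bracket is at most $C\sqrt{1+D_\beta}$ in either state, and $p(q+1)\le1+2\max\{pq,(p-1)(q+1)\}$.

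### C. Observables

Let $e(\mu)$ be the ground-state energy per site in the thermodynamic limit. It is concave, and $\rho=-\partial_\mu e$. Condensation is measured by

$$
M_b(\mathbf k)=L^{-4}\langle B_{\mathbf k}^\dagger B_{\mathbf k}\rangle,\qquad B_{\mathbf k}=\sum_ie^{i\mathbf k\cdot\mathbf r_i}b_i .
$$

We call a point $(t,\mu)$ *condensate-free* if $\max_{\mathbf k}M_b(\mathbf k)\to0$ along every sequence of eigenstates with definite particle number and energy $e(\mu)L^2+o(L^2)$. By equivalence of ensembles, this includes the canonical ground states at every density between the one-sided values of $\rho(\mu)$.

We say that there is *crystalline order at $(\pi,0)$* if a small field $-h\sum_i(-1)^{i_x}\hat n_i$ lowers $e$ by at least $|h|/5$. The $(n,0)$ patterns have no Fourier component at this wave vector.

### D. Effective Hamiltonian

Let $P$ project onto the kernel of $D$, and let $G=(1-P)/D$. Each hop changes the population of the empty sublattice by one, so the first and third orders vanish. Through fourth order the effective Hamiltonian is [16]

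$$
H_{\rm eff}=-P\Phi G\Phi P-P\Phi G\Phi G\Phi G\Phi P+\tfrac12\{P\Phi G^2\Phi P,\,P\Phi G\Phi P\}. \tag{4}
$$

**Second order.** Put $\Delta_m=nw+(m-1)V$. A boson that moves from a $+$ site to an empty site has amplitude $-\tau y\sqrt{n+1}$ and costs $\Delta_m$. It may return, or land on any $-$ site of the plaquette. A boson from a $-$ site has amplitude $-\tau(1+y)\sqrt n$, costs $\Delta_m+U$, and must return.

Let $\Sigma^\pm$ be the sums of the four operators that raise or lower a label of the plaquette. The empty site $j$ then contributes

$$
h^{(2)}_j=-\tau^2\left[\frac{(n+1)y^2}{\Delta_m}\Sigma^+\Sigma^-+\frac{n(1+y)^2(4-m)}{\Delta_m+U}\right]
=h_0+\frac m4\delta_n+d_m+F_j. \tag{5}
$$

Here $h_0$ is the value at $m=0$, and

$$
\delta_n=4\tau^2\left[\frac{n(1+y)^2}{\Delta_0+U}-\frac{(n+1)y^2}{\Delta_4}\right]. \tag{6}
$$

The terms $d_m$ and $F_j$ vanish for $m=0,4$. For $m=1,2,3$,

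$$
d_m=\tau^2Vm(4-m)\left[\frac{n(1+y)^2}{(\Delta_0+U)(\Delta_m+U)}-\frac{(n+1)y^2}{\Delta_m\Delta_4}\right],\qquad
F_j=-\frac{\tau^2(n+1)y^2}{\Delta_m}(\Sigma^+\Sigma^--m). \tag{7}
$$

The operator $\Sigma^+\Sigma^--m$ is the adjacency matrix of a regular graph of degree $m(4-m)$. Thus the norm of $F_j$ at fixed $m$ is

$$
f_m=\tau^2(n+1)y^2\,m(4-m)/\Delta_m ,
$$

and the symmetric plaquette state has eigenvalue $-f_m$.

**Fourth order.** We evaluate Eq. (4) on a torus of fixed size, up to an error $O(\tau^4(|y|+1/n))$. For bounded $n$ there is nothing to compute.

For large $n$, each hop has amplitude $O(\tau\sqrt n)$, and each intermediate state with a boson on the empty sublattice has energy at least of order $n$. The anticommutator is therefore $O(\tau^4/n)$. So are the processes with three such intermediate states.

In the remaining processes, two hops transfer a boson within the occupied sublattice and lead out of the kernel of $D$. The only such transfer without a factor $y$ is $(n,n+1)\to(n-1,n+2)$, and it must then be reversed. It costs $2U$. Its amplitude has leading modulus $c\tau^2/w$, where $c$ is the number of common neighbours of the two sites.

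Adjacent corners of a plaquette have $c=2$ and belong to two plaquettes. Opposite corners have $c=1$ and belong to one. The contribution per plaquette is therefore

$$
h_j^{(4)}=-\frac{\tau^4}{Uw^2}\left(\#\{\text{unequal adjacent pairs}\}+\tfrac12\#\{\text{unequal opposite pairs}\}\right). \tag{8}
$$

**Remainder.** For a set of sites $X$, let $D[X]$ be the sum of $D_\beta$ over the bonds that meet $X$. Consider a sum $R=\sum_XR_X$ of Hermitian terms on finite connected sets, invariant under even translations. We say that $R$ has *size* $(\kappa,\varepsilon)$ if

$$
\pm R_X\le\varepsilon_X(D[X]+J),\qquad\sum_{X\ni i}\kappa^{|X|}\varepsilon_X\le\varepsilon. \tag{9}
$$

Let $\Pi_j$ project onto the states in which $j$ is empty and each neighbour of $j$ holds $n$ or $n+1$ bosons.

**Lemma 1.** *Fix $\kappa>1$. For small $\tau$ and every finite cutoff, there is a number-conserving unitary $e^S$ such that*

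$$
e^S(D+\Phi)e^{-S}=D+\sum_j\Pi_j\big(h^{(2)}_j+h^{(4)}_j\big)+R, \tag{10}
$$

*where $R$ conserves the particle number and has size $\big(\kappa,\,C_\kappa(\tau+|y|\tau^4/J)\big)$.*

The proof is in Appendix A.

### E. Stability of the insulating phases

Let $H'$ be $H$ or $e^SHe^{-S}$. Suppose that for every finite cutoff, and up to a constant,

$$
H'=\sum_\beta(E_\beta+F_\beta)+R ,
$$

with all terms conserving the particle number. We make three assumptions.

1. The energy $E_\beta$ and a *defect* projector $\chi_\beta$ are diagonal in the occupations, and $F_\beta=\chi_\beta F_\beta\chi_\beta$ is Hermitian. All three have bounded range and are covariant under even translations.
2. There are at most eight patterns $\omega_\alpha$ of period two, with densities $\rho_\alpha$, on which $\chi_\beta=0$ and $E_\beta=e_\alpha/2$. A rectangle without defects carries a single pattern, apart from a boundary layer of bounded width.
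3. For some $\gamma>0$, with $e_{\min}=\min_\alpha e_\alpha$,
$$
E_\beta\pm(1+\gamma)F_\beta\ge\tfrac12e_{\min}+\gamma(J\chi_\beta+D_\beta). \tag{11}
$$

We also allow $J$ to be replaced by $1$ in Eqs. (9) and (11) and in the next statement. A *quarter-filled crystal* is a pattern whose labels alternate around every plaquette. It has density $(2n+1)/4$.

**Proposition 2.** *For each $\eta>0$ there are $\kappa$ and $\varepsilon_0>0$, depending only on $\eta$, $\gamma$, $V/U$ and the ranges, such that the following holds if $R$ has size $(\kappa,\varepsilon_0)$. The cutoff may be finite or infinite.*

*(a) Some pattern with $e_\alpha\le e_{\min}+\eta J$ satisfies $e(\mu')\le e(\mu)-(\mu'-\mu)\rho_\alpha$ for all $\mu'$.*

*(b) The point $(t,\mu)$ is condensate-free.*

*(c) If all the patterns are quarter-filled crystals, there is crystalline order at $(\pi,0)$.*

The proof is in Appendix B. If (a) holds throughout an interval of $\mu$, then $\rho$ is a step function there, with values among the $\rho_\alpha$.

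We apply the proposition in two regimes, separated by a small constant $\delta_*$ that depends only on $V/U$.

**Inside a lobe, $\delta_*\le|\delta|\le U/2$.** Take $H'=H$, $E_\beta=D_\beta-\delta(N_\beta-n)/4$, $F_\beta=0$ and $R=\Phi$, with $J$ replaced by $1$. For $\delta<0$, call a bond a defect unless its occupations are $(n,0)$ or $(0,n)$. Since $|\delta|\le U/2$, we have $E_\beta\ge D_\beta/2$. Also $E_\beta\ge\delta_*/4$ on a bond with occupations $(n+1,0)$. This gives Eq. (11), and Eq. (3) bounds $R$.

For small $\tau$ these points are therefore condensate-free, with $\rho=n/2$. The case $\delta>0$ is symmetric and gives $\rho=(n+1)/2$.

**Between two lobes, $|\delta|\le\delta_*$.** Use Eq. (10). Let $g_j$ be the diagonal part of $h_j^{(2)}+h_j^{(4)}$, and set

$$
E_\beta=\frac{D[\beta]}7+\frac{\Pi_ig_i+\Pi_jg_j}4-\frac\delta{16}\Big(\sum_{a\sim i}\hat n_a+\sum_{a\sim j}\hat n_a-4n\Big),\qquad
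F_\beta=\frac{\Pi_iF_i+\Pi_jF_j}4. \tag{12}
$$

The last bracket in $E_\beta$ equals $\sum_{\beta'\ni i}N_{\beta'}+\sum_{\beta'\ni j}N_{\beta'}-4N_\beta-4n$, so it is $O(1+D[\beta])$. We count every bond with $D[\beta]>0$ as a defect. This subspace is invariant under $F_\beta$, and Eq. (11) holds on it when $\delta_*$ and $\tau$ are small.

If $D[\beta]=0$, exactly one endpoint $j$ is empty, and $4E_\beta=g_j-\delta m/4$. It thus suffices to check Eq. (11) on a single plaquette.

The plaquettes that we do not count as defects will be uniform or alternating. Neighbouring plaquettes share two sites, which fix the pattern of one from that of the other. Hence assumption 2 holds.

## III. Phase transitions between two adjacent lobes

### A. The first-order window

Let $I_n=[(n-\frac12)U,(n+\frac12)U]$, and define $r_n>0$ by

$$
r_n^2=\frac{n}{n+1}\,\frac{V\,nw\,(nw+3V)}{(nw+U-V)(nw+U)(nw+4V)}. \tag{13}
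$$

Since $nw+U-V=(n-1)w+3V$, we have $r_n^2<1/3$.

**Theorem 3.** *Fix $V>U/4$, $n\ge1$ and the ratio $t/\tau$, and let $\tau$ be sufficiently small.*

*(a) Suppose that*

$$
n-\frac{r_n}{1+r_n}<\frac t\tau<n+\frac{r_n}{1-r_n}. \tag{14}
$$

*Then every $\mu\in I_n$ is condensate-free. The density equals $n/2$ below a point $\mu_n=nU+\delta_n+o(\tau^2)$ and $(n+1)/2$ above it.*

*(b) If $t/\tau$ lies outside the closure of the window (14), then $n/2<\rho<(n+1)/2$ on an open subinterval of $I_n$.*

*Proof.* At fixed $n$, $J$ is of order $\tau^2$, so we absorb $h^{(4)}$ into $R$. From Eq. (7),

$$
d_m-f_m=\frac{\tau^2m(4-m)}{\Delta_m}\left[\frac{n(1+y)^2V}{\Delta_0+U}\,\frac{\Delta_m}{\Delta_m+U}-(n+1)y^2\frac{\Delta_5}{\Delta_4}\right]. \tag{15}
$$

The bracket increases with $m$. It is positive at $m=1$ exactly when $|y|<r_n|1+y|$, which is condition (14).

(a) Count all plaquettes with $m=1,2,3$ as defects. Their diagonal energy is $h_0+(\delta_n-\delta)m/4+d_m$. This exceeds the lower of the two uniform values by at least $d_m$. By Eq. (15), $d_m-(1+\gamma)f_m$ is at least a positive constant times $\tau^2$ for small $\gamma$. Hence Eq. (11) holds.

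Proposition 2 now covers all of $I_n$, and it allows only the densities $n/2$ and $(n+1)/2$. Monotonicity of $\rho$ leaves a single jump. The two pattern energies cross at $\delta=\delta_n$, and $\eta$ can be taken arbitrarily small as $\tau\to0$. This locates the jump.

(b) Now $d_1-f_1$ is negative and of order $\tau^2$. At $\delta=\mp\delta_*$ the chemical potential dominates the plaquette energy, so Eq. (11) holds for the favoured uniform pattern. With Eq. (9), this shows that $e$ equals the energy of that pattern up to $O(\tau^3)$; the pattern itself gives the upper bound.

Continue $e$ linearly in $\mu$ from these two points, with slopes $-n/2$ and $-(n+1)/2$. At $\delta=\delta_n$ both lines equal the common pattern energy, up to $O(\tau^3)$.

Next put every label in the state $\sqrt{1-x}\,|-\rangle+\sqrt x\,|+\rangle$, and apply $e^{-S}$. Relative to the uniform patterns, the energy per plaquette of this trial state is

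$$
4x(d_1-f_1)+O(x^2\tau^2)+O(\tau^3).
$$

For small fixed $x$, this is negative and of order $\tau^2$. Thus $e$ lies strictly below both lines near $\delta_n$. By concavity, its slope there lies strictly between theirs. ∎

Part (a) also covers every fixed density between $n/2$ and $(n+1)/2$. There the ground state has the energy of a mixture of the two insulators, and it has no condensate at any momentum.

For $V=2U$, one of the ratios used in Ref. [6], Eq. (13) gives the following windows.

| Lobes | $r_n^2$ | Window of $t/\tau$ |
|---|---|---|
| $(1,0)$ and $(2,0)$ | $91/720$ | $0.74$ to $1.55$ |
| $(2,0)$ and $(3,0)$ | $112/1287$ | $1.77$ to $2.42$ |
| $(3,0)$ and $(4,0)$ | $1701/25520$ | $2.79$ to $3.35$ |

For large $n$, the half-width is asymptotic to $\sqrt{V/(nw)}$.

### B. Comparison with Gutzwiller theory

In single-site Gutzwiller theory the lobes are Fock states, so they can meet only at $\delta=0$. At that value, put $(|n\rangle+|n+1\rangle)/\sqrt2$ on one sublattice and a state proportional to $|0\rangle+\zeta|1\rangle$ on the other. The energy per bond changes by

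$$
-\tau y\sqrt{n+1}\,\zeta+O(\zeta^2).
$$

For every $y\ne0$ this is negative when $\zeta$ is small and has the sign of $y$. The trial state is a staggered supersolid for $t<n\tau$ and a normal one for $t>n\tau$.

The Gutzwiller lobes therefore touch in at most one point. The finite window (14) is due to intersite fluctuations. A virtual hop gains an energy that depends nonlinearly on $m$, and this makes equal labels attract.

## IV. Phase transitions along the interference line

The second-order attraction decreases as $1/n$. The fourth-order term (8) favours unequal labels and does not decrease. Their competition is described by

$$
j_n=\frac{\tau^2V}{nw^2},\qquad\lambda=\frac{n\tau^2}{UV},\qquad\delta'=\delta-\delta_n ,
$$

for which $\lambda j_n=\tau^4/(Uw^2)$.

**Theorem 4.** *Fix $V>U/4$ and $0<\epsilon<1/2$. There are $\tau_0,c_0>0$ such that the following holds for all $\tau<\tau_0$ and all $n\ge1$.*

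*(a) The segment $\mu=(n-\frac12)U$, $n-1\le t/\tau\le n$, is condensate-free and has $\rho=n/2$.*

*(b) If $|y|\le c_0/\sqrt n$ and $\lambda\le2-\epsilon$, every $\mu\in I_n$ is condensate-free. The density takes only the values $n/2$, $(2n+1)/4$ and $(n+1)/2$. The middle value is absent if $\lambda\le1-\epsilon$.*

*(c) If $|y|\le c_0/\sqrt n$ and $\lambda\ge1+\epsilon$, the interval*

$$
|\delta'|\le(1-\epsilon)\min\{8\lambda-8,\;6\lambda-4\}\,j_n \tag{16}
$$

*is condensate-free, has $\rho=(2n+1)/4$, and has crystalline order at $(\pi,0)$.*

*Proof.* Part (a), and the range $|\delta|\ge\delta_*$ of part (b), were shown in Sec. II E.

For the rest, note that $f_m=O(\tau^2y^2)=O(c_0^2J)$. We move the terms $F_j$ into $R$, which then has size $(\kappa,C_\kappa(\tau+c_0))$. It remains to verify Eq. (11) with a $\gamma$ that depends only on $\epsilon$ and $V/U$. We then choose $\eta$, and finally $c_0$ and $\tau_0$.

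For small $c_0$, Eq. (7) bounds $d_1,d_2,d_3$ below by a constant times $\tau^2/n$. There is thus a constant $\lambda_0>0$ such that, for $\lambda\le\lambda_0$, the term (8) removes at most half of $d_m$. In this range the uniform patterns satisfy Eq. (11), and (b) follows as in Theorem 3.

For $\lambda>\lambda_0$ we have $1/n=O(\tau^2)$ and $y=O(\tau)$. Hence $d_m=m(4-m)j_n(1+O(\tau))$. Measured from $h_0$, and up to $O(\tau J)$, the plaquette energies are as follows.

| Plaquette | Energy |
|---|---|
| $m=0$ | $0$ |
| $m=1,3$ | $(3-\tfrac52\lambda)j_n-m\delta'/4$ |
| $m=2$, equal labels adjacent | $(4-3\lambda)j_n-\delta'/2$ |
| $m=2$, alternating | $(4-4\lambda)j_n-\delta'/2$ |
| $m=4$ | $-\delta'$ |

For (b), allow the uniform and the alternating plaquettes. They generate eight patterns. The $m=1$ energy exceeds the mean of the $m=0$ and alternating energies by $(1-\lambda/2)j_n$. The same holds for $m=3$, with $m=4$ in place of $m=0$. The other $m=2$ plaquette exceeds the alternating one by $\lambda j_n$. Since $J$ and $j_n$ are comparable for $\lambda\le2$, Eq. (11) holds for every $\delta'$.

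The alternating energy exceeds the mean of the two uniform energies by $4(1-\lambda)j_n$. For $\lambda\le1-\epsilon$ and small $\eta$, Proposition 2(a) therefore excludes the middle density.

For (c), allow only the alternating plaquettes. The other plaquettes lie above them by at least

$$
\min\left\{(4\lambda-4)j_n-\frac{|\delta'|}2,\;\;\left(\tfrac32\lambda-1\right)j_n-\frac{|\delta'|}4,\;\;\lambda j_n\right\}.
$$

On the interval (16), this is at least a positive $\epsilon$-dependent constant times $\lambda j_n$. That quantity is comparable to $J$, so Proposition 2 applies. ∎

The horizontal segments in (a) and the vertical segments $t=n\tau$ in (b) form a connected staircase in the $t$–$\mu$ plane. It starts on the axis $t=0$ and continues to

$$
n\simeq\frac{2UV}{T^2},\qquad t\simeq\frac{2UV}{|T|}\gg U .
$$

Below its top, every path from the side dominated by correlated hopping to the side dominated by single-particle hopping meets a condensate-free point.

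The steps change character at $n\simeq UV/T^2$. Below this filling, two lobes meet in a single first-order transition. For $1<\lambda<2$ there are two first-order transitions, and they enclose a crystal with unit cell

$$
\begin{pmatrix}n+1&0\\0&n\end{pmatrix}.
$$

By the table and Proposition 2(a), its plateau has width $16(1-1/\lambda)\,T^4/(Uw^2)$ to leading order.

Quarter-filled order appears in Ref. [6] only when next-nearest-neighbour terms are added, and then as a supersolid. Here it is insulating and arises from virtual hopping alone. Single-site Gutzwiller theory gives it no plateau, because its Fock state has exactly the mean energy of the two lobes.

## V. Conclusions

We have proved that destructive interference produces a connected condensate-free barrier in the ground-state phase diagram of Eq. (1). The barrier covers all densities from $1/2$ to about $UV/T^2$. At each fixed $n$, Eq. (14) gives the sharp small-$T$ condition for two lobes to touch. At large filling the barrier contains a quarter-filled crystal created by fluctuations. These statements go beyond the chain of lobes found in Refs. [6,7], and they hold despite the sign problem.

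The threshold on $|T|$ is not explicit, so the theorems do not certify the particular ratios $T/V$ used in those works. We have not included the dipolar tail. We also leave open whether the barrier remains connected beyond $n=2UV/T^2$, and whether the intermediate densities in Theorem 3(b) are condensed.

## Appendix A: Proof of Lemma 1

**Local generators.** Let $W_X=(1+D[X])^{1/2}$. Let $P_X$ project onto $D[X]=0$, and put $Q_X=1-P_X$. For a Hermitian $O$ supported in $X$, define

$$
\|O\|_X=\|W_X^{-1}OW_X^{-1}\|,\qquad s_X(O)=D[X]^{-1}Q_XOP_X-{\rm H.c.}
$$

Then $s=s_X(O)$ satisfies

$$
[s,D]=-Q_XOP_X-P_XOQ_X,\qquad\|W_XsW_X\|\le C\|O\|_X .
$$

Let $Z$ contain $X$ and its neighbours. The operator $D[Z]-D[X]\ge0$ commutes with $s$. On its eigenspace with eigenvalue $x$ we have $\sqrt{1+x}\le W_Z\le\sqrt{1+x}\,W_X$. It follows that $\|W_ZsW_Z^{-1}\|\le C\|O\|_X$. For every $O'$ supported in $Z$ we obtain

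$$
\|[s,O']\|_Z\le C\|O\|_X\|O'\|_Z. \tag{A1}
$$

Set $S_1=\sum_\beta s_\beta(\phi_\beta)$. Split $[S_1,\Phi]+\frac12[S_1,[S_1,D]]$ into its local commutators $O_X$, and set $S_2=\sum s_X(O_X)$. We take $S=S_1+S_2$.

Expand $\tilde H=e^S(D+\Phi)e^{-S}$ in nested commutators. At most $C^l\,l!$ commutators of depth $l$ contain a given site, and the series supplies a factor $1/l!$. By Eqs. (3) and (A1), the terms of order $k$ in $\tau$ therefore have connected supports of at most $Ck$ sites. Their total norm per site is at most $(C\tau)^k$.

**Remainder terms.** Split each term $O$ with $P_X$ and $Q_X$, enlarging its support by one layer of sites. The parts are bounded as follows.

- At every order, $\pm Q_XOQ_X\le C\|O\|_XD[X]$.
- The mixed parts cancel at orders one and two, by the choice of $S$. At higher orders,
$$\pm(Q_XOP_X+{\rm H.c.})\le C\|O\|_X(\tau^{-2}D[X]+\tau^2).$$
- At orders $k\ge5$, $\|P_XOP_X\|\le\|O\|_X$.

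Since $J\ge\tau^4$, these parts together have size $(\kappa,C_\kappa\tau)$. Because $P_\beta\phi_\beta P_\beta=0$, what remains is a finite-range sum $\mathcal M=\sum P_XO_XP_X$ of orders two to four.

**Identification on a fixed torus.** Take a torus of fixed size, large compared with the range of $\mathcal M$, and put $Q=1-P$. Estimates on the range of $Q$ use the weights $(1+D)^{\pm1/2}$, so they are uniform in $n$.

Write $e^{-S}P=(P+\Gamma)A$, with $A=Pe^{-S}P$ and $\Gamma=Q\Gamma P=O(\tau)$. We have $Q\tilde HP=O(\tau^3)$ and $P\tilde HP=O(\tau^2)$. Projecting $(D+\Phi)e^{-S}P=e^{-S}\tilde HP$ with $Q$ gives

$$
(D+Q\Phi Q)\Gamma=-\Phi P+O(\tau^3).
$$

The form $(P+\Gamma)^\dagger(D+\Phi)(P+\Gamma)$ is stationary at the exact solution of this equation. It therefore equals

$$
-P\Phi(D+Q\Phi Q)^{-1}\Phi P+O(\tau^6).
$$

Since $PSP=0$, we have $A=P+O(\tau^2)$ and $A-A^\dagger=O(\tau^3)$. The identity $A^\dagger(P+\Gamma^\dagger\Gamma)A=P$ then gives $A=P-\frac12P\Phi G^2\Phi P+O(\tau^3)$. Expanding the resolvent yields $P\tilde HP=H_{\rm eff}+O(\tau^5)$.

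By Sec. II D, the operator

$$
\mathcal M-\sum_j\Pi_j\big(h_j^{(2)}+h_j^{(4)}\big) \tag{A2}
$$

thus has norm $O(\tau^5+\tau^4/n+|y|\tau^4)$ on the range of $P$.

**Local regrouping.** Each $P_X$ is a sum of two product projectors, one for each choice of the empty sublattice. No term of (A2) changes this choice, because the sites surrounding $X$ fix it.

Expand each term in products of single-label operators $\sigma^z$ and $\sigma^\pm$. For every such product, replace the accompanying projector by one on a standard connected neighbourhood. For the identity product, choose this neighbourhood around a nearby empty site, covariantly under even translations.

Each replacement changes the term by an operator of norm $O(\tau^2)$. This operator commutes with $P_{X'}$ and vanishes on its range, for some connected set $X'$ of bounded size. Together with its adjoint, it is therefore bounded by $C\tau^2D[X']$.

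After the replacements, equal products can be collected. Their coefficients are those of (A2) on the fixed torus, and they are the same on every larger torus. They are $O(\tau^5+\tau^4/n+|y|\tau^4)$, which is $O(\tau J+|y|\tau^4)$. This proves the lemma. ∎

## Appendix B: Proof of Proposition 2

### 1. The classical contour lemma

A *contour* $Y$ is a finite connected set of unit cubes in $\mathbb Z^3$, with a label $\alpha$ on each component of its complement. Cubes that touch count as connected.

Let $Z_\alpha(\Omega)$ be the sum over collections of non-touching contours in the interior of $\Omega$, with matching labels and outer label $\alpha$. Each contour has a translation-invariant complex weight $\xi(Y)$. Each remaining cube with label $\alpha'$ has weight $e^{-a_{\alpha'}}$, with $a_{\alpha'}$ real.

We use the following standard result [12,17,18].

**Lemma 5.** *Suppose there are at most eight labels, and the weights are $C^1$ in a real parameter $s$, with*

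$$
|\partial_sa_\alpha|\le1,\qquad|\xi(Y)|,\ |\partial_s\xi(Y)|\le e^{-(K+\min a_\alpha)|Y|}.
$$

*For large $K$ there are real functions $\psi_\alpha(s)$, whose moduli and Lipschitz constants tend to zero as $K\to\infty$, with the following property. Put $\bar a=\min_\alpha(a_\alpha+\psi_\alpha)$. For every finite $\Omega$ with connected complement,*

$$
|Z_\alpha(\Omega)|\le e^{-\bar a|\Omega|+C|\partial\Omega|}.
$$

*If $\alpha$ attains the minimum, then also $|Z_\alpha(\Omega)|\ge e^{-\bar a|\Omega|-C|\partial\Omega|}$.*

### 2. Contours of the quantum model

We work at finite cutoff until the last step. Expand $e^{-M\theta H'}$ in a Dyson series around $\sum E_\beta$. The series converges absolutely. Its terms are paths of occupation configurations, with *events* at which an $F_\beta$ or an $R_X$ acts.

Divide time into $M$ slabs of length $\theta$, and space into blocks of even side $\ell$. Assign each bond to a block. A block during one slab is a *cube*. Fix an integer $p$, and mark a cube with each of the following types that applies:

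1. an event $R_X$ occurs with $X$ meeting the block;
2. at least $p$ events $F_\beta$ occur in the block;
3. the block contains a defect at the start of the slab.

Let $r$ exceed twice the range of the local terms and the boundary width in assumption 2. Choose $\ell\ge20pr$.

An event $F_\beta$ can change defects only within distance $r$, and $\beta$ is itself a defect both before and after it. A defect can therefore be followed forwards or backwards in time, moving at most $r$ per event. Suppose that the $3\times3$ blocks around its starting block have no mark of type 1 or 2. Then it makes fewer than $9p$ moves and cannot come within distance $r$ of the outside of those blocks. This has two consequences.

- A type-3 mark with no type-1 or type-2 mark in these nine blocks forces a defect to remain in them throughout the slab. We call such a mark *persistent*.
- If none of the nine blocks is marked, the central cube contains no defects and no events.

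Call a cube *bad* if it lies within two blocks of a mark in the same slab. Every other cube carries a constant pattern $\omega_\alpha$, as does its immediate neighbourhood. Such cubes have the same label whenever they touch.

The connected components of the bad cubes are the contours. Different contours involve disjoint events and disjoint non-constant occupations, so the path sum factorizes over them. We obtain a model of the above form, with $a_\alpha=\theta\ell^2e_\alpha$.

### 3. Bound on the contour weights

Fix a contour $Y$ and its marks. There are at most $8^{|Y|}$ choices of marks. The weight is a matrix element of a product of slab operators and diagonal projectors.

Consider one slab, in which $Y$ occupies the set of blocks $Y'$. Only events $F_\beta$ within one block of a mark, and events $R_X$ inside the type-1 blocks, can occur. We retain only these terms. Multiply each $F_\beta$ by a variable $z_c$ attached to its block $c$. Multiply each $R_X$ by the product of variables $u_c$ over the blocks that $X$ meets.

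For $|z_c|\le1+\gamma$ and $|u_c|\le\kappa$, Eqs. (9) and (11) bound the Hermitian part of the resulting generator below by

$$
\ell^2|Y'|(e_{\min}-\varepsilon_0J)+\gamma J\sum_\beta\chi_\beta+(\gamma-2\varepsilon_0)\sum_\beta D_\beta. \tag{B1}
$$

The sums run over the bonds of $Y'$. We require $2\varepsilon_0\le\gamma/2$ and $\varepsilon_0\theta J\ell^2\le1$.

Suppose the slab has $\nu$ persistent marks. On the allowed paths, $\sum\chi_\beta\ge\nu/9$ at all times. We may therefore subtract the diagonal operator $\gamma J\min\{\sum\chi_\beta,\nu/9\}$ from the generator and extract the factor $e^{-\gamma\theta J\nu/9}$. By Eq. (B1), the remaining semigroup has norm at most $e^{(1-\min a_\alpha)|Y'|}$ on the whole polydisc.

The other marks select Taylor coefficients of this semigroup, summed at $z_c=u_c=1$. We apply Cauchy's estimate in one variable at a time.

- Requiring a positive power of $u_c$ costs a factor $1/(\kappa-1)$.
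- Requiring a power of $z_c$ at least $p$ costs a factor $(1+\gamma)^{1-p}/\gamma$.
- Requiring a power of $z_c$ below $p$ costs at most $2$, for large $p$.

Every bad cube lies within three blocks of a mark that is persistent or of type 1 or 2. At least $|Y|/49$ cubes carry such a mark. Hence

$$
|\xi(Y)|\le C^{|Y|}e^{-|Y|\min a_\alpha}\,
\max\left\{\frac1{\kappa-1},\ \frac{(1+\gamma)^{1-p}}\gamma,\ e^{-\gamma\theta J/9}\right\}^{|Y|/49}. \tag{B2}
$$

Any prescribed $K$ is reached by choosing $\kappa$, $p$ and $\theta J$ large, then choosing $\ell$, and finally taking $\varepsilon_0$ small. None of these choices depends on the cutoff. We take $K$ so large that $|\psi_\alpha|/(\theta\ell^2)\le\eta J/2$, and put $\bar e=\bar a/(\theta\ell^2)$.

### 4. Energy and density

Let $\mathcal A$ consist of the first and last slabs, together with two seams that cut the torus open. The seams absorb any incomplete blocks. We have $|\mathcal A|=O(L^2+ML)$.

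For a lower bound on the ground-state energy $E_L$, declare the cubes of $\mathcal A$ bad. Let $Y_0$ be the bad component that contains them. The estimate (B2) holds for $Y_0$ in operator norm, with an extra factor $e^{C|\mathcal A|}$.

The other contours sum to partition functions $Z_\alpha$ in the components of the complement of $Y_0$, and Lemma 5 bounds these. There are at most $C^k$ labelled sets $Y_0$ with $k$ cubes. Summing over them gives

$$
\|e^{-M\theta H'}\|\le\exp\left[-M\theta L^2\bar e+C(L^2+ML)\right].
$$

Letting $M\to\infty$, we find

$$
E_L\ge\bar eL^2-CL. \tag{B3}
$$

From here on, $C$ may depend on $n$ and $\tau$, but in Eq. (B3) it does not depend on the cutoff.

For an upper bound, choose a label $\alpha$ that attains $\bar a$. Keep only the paths from $\omega_\alpha$ to $\omega_\alpha$ whose contours do not touch $\mathcal A$. Up to a boundary factor, their sum is $Z_\alpha$ of a box.

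Except in the two slabs at either end, the restriction involves only $O(L)$ blocks near the seams. Impose it with the variables $z_c,u_c$ and diagonal projectors, as above. At fixed cutoff this changes the generator by $O(L)$ in norm.

All these operators preserve the particle number $\rho_\alpha L^2$. On that sector each slab operator has norm at most $e^{-\theta E_{L,\alpha}+O(L)}$, where $E_{L,\alpha}$ is the lowest energy in the sector. The end slabs contribute a factor $e^{O(L^2)}$. The lower bound in Lemma 5 then gives, as $M\to\infty$,

$$
E_{L,\alpha}\le\bar eL^2+O(L).
$$

With Eq. (B3), this shows that $e=\bar e$. Using this sector as a trial space at $\mu'$ proves (a).

### 5. Response to external fields

Add the source $-h(B_{\mathbf k}+B_{\mathbf k}^\dagger)$. We have $\|b_i+b_i^\dagger\|_{\{i\}}\le C\sqrt n$. By Eq. (A1), the transformed source can be included in $R$ for complex $|h|\le h_1$, where $h_1$ is a small multiple of $J/\sqrt n$.

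A path with a single contour begins and ends in the same pattern. It therefore contains equally many events that add and remove a particle. Consequently $\xi(Y)$ is an analytic function of $h^2$, and it is translation invariant for every $\mathbf k$.

Apply Cauchy's estimate and Lemma 5 with $s=h^2/h_1^2$. The proof of Eq. (B3) gives, for small real $h$,

$$
E_L(h)\ge(e-Ch^2)L^2-CL, \tag{B4}
$$

uniformly in $\mathbf k$ and in the cutoff.

For (c), write $\sum_i(-1)^{i_x}\hat n_i$ as a sum over unit squares. Each square contributes one quarter of the difference between the $N_\beta$ of its two vertical bonds, with the appropriate sign. This is bounded by $C(1+D[X])$, where $X$ is the square. In a quarter-filled crystal it has the same value, $1/4$ or $-1/4$, on every square.

Take a field $h=s/(\theta\ell^2)$. Include these diagonal terms in $E_\beta$, and their $O(\tau)$ corrections from $e^S$ in $R$. For complex $|s|\le1$, the bound (B2) changes only by a factor $C^{|Y|}$. Moreover $\partial_sa_\alpha=\mp1/4$.

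For large $K$, Lemma 5 and the identity $e=\bar e$ show that $e$ decreases by at least $|h|/5$ for one sign of $h$. Translation by one site gives the other sign. This proves (c).

### 6. Removal of the cutoff and absence of a condensate

At fixed $L$, the ground-state energy decreases to its untruncated value as $n_{\max}\to\infty$. The uniform bound (B3) lets us exchange this limit with $L\to\infty$. Along a subsequence of cutoffs the label in (a) is constant. Hence (a), (c) and Eq. (B4) also hold without a cutoff.

Finally we use the trial state of Horsch and von der Linden [19]. Let $\Psi$ be an eigenstate with definite particle number and energy $E=eL^2+o(L^2)$. Equation (3) bounds its particle number by $CL^2$. Put $O=B_{\mathbf k}+B_{\mathbf k}^\dagger$. Then

$$
\|O\Psi\|^2\ge L^4M_b(\mathbf k),\qquad
\langle O\Psi,(H-E)O\Psi\rangle=\tfrac12\langle[O,[H,O]]\rangle\le CL^2.
$$

The last bound holds because the double commutator is a sum of local terms, each at most quadratic in the boson operators or bounded by the cutoff.

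Suppose that $M_b(\mathbf k)\ge c^2>0$ along a subsequence, where $\mathbf k$ may depend on $L$. The state $(\Psi+O\Psi/\|O\Psi\|)/\sqrt2$ has energy at most $E+o(1)$. Odd moments of $O$ vanish in $\Psi$, so in this state $\langle O\rangle=\|O\Psi\|\ge cL^2$. It follows that

$$
E_L(h)\le(e-ch)L^2+o(L^2).
$$

For small $h>0$ this contradicts Eq. (B4), which proves (b). ∎
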